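# Exponentially long-lived breathers in $\mathcal{PT}$-symmetric optical couplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breathers of amplitude $\epsilon^{1/2}$ in the $\mathcal{PT}$-symmetric planar coupler were previously found to be stable over times of order $\epsilon^{-2}$. That result rests on Hamiltonian amplitude equations, which were conjectured to remain Hamiltonian at all orders. We show that the conjecture fails at the third order, where neither the energy nor the momentum can be continued to a local conserved quantity. We then prove, without using any conservation law, that the breather is linearly stable over times of order $\exp(c/\sqrt\epsilon)$. Its lifetime in the full nonlinear system is exponentially long as well.

## I. Introduction

Two coupled waveguides, one amplifying and the other absorbing at the same rate, form the simplest optical system with $\mathcal{PT}$ symmetry [1,2]. When the guides are planar and have Kerr nonlinearity, the coupler carries solitons [3,4]. It also carries breathers: localised beams whose power swings between the guides.

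The theory of these breathers is due to Barashenkov, Suchkov, Sukhorukov, Dmitriev and Kivshar [5], and is reviewed in [2]. For a breather of amplitude $\epsilon^{1/2}$ they derived two orders of amplitude equations and found them to be Hamiltonian. From the spectrum of these equations they inferred stability for $t\lesssim\epsilon^{-2}$. They conjectured that the Hamiltonian structure survives at every order, and argued formally that the radiation is exponentially weak.

The spatially uniform coupler was later shown to be exactly Hamiltonian [6]. For the planar coupler, solutions exist globally in $H^1$, but the known bounds allow exponential growth [7]. Stability of breathers has been proved for a Hamiltonian $\mathcal{PT}$-symmetric lattice over algebraically long times [8], for the integrable Manakov system [9], and for Hamiltonian oscillator networks over exponentially long times [10]. All three proofs use conserved quantities. Exponentially small radiation has been studied for Klein–Gordon breathers [11,12]. To our knowledge, the conjecture and the time scale of [5] have remained as they were left there.

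In this paper we disprove the conjecture (Theorem 1). We then show that the breather does not need the Hamiltonian structure. Its linear perturbations grow at most linearly over exponentially long times (Theorem 2). For any $c<\pi/8$ and all small $\epsilon$, its lifetime is at least
$$
\exp\big(c\sqrt{2\omega_0/\epsilon}\,\big),\qquad \omega_0=\sqrt{1-\gamma^2},
$$
where $\gamma$ is the gain-loss coefficient (Theorem 3).

Section II introduces the model, and Sec. III derives the third-order amplitude equations. The breather is constructed in Sec. IV and its stability is proved in Sec. V. Section VI summarises the results. Two appendices treat the conserved densities and the spectrum of the underlying vector soliton.

## II. Model

The coupler is described by
$$
iu_t+u_{xx}+2|u|^2u=-v+i\gamma u,\qquad iv_t+v_{xx}+2|v|^2v=-u-i\gamma v, \tag{2.1}
$$
with $0\le\gamma<1$. Let $\gamma=\sin\theta$, $\omega_0=\cos\theta$ and
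$$
X=\epsilon^{1/2}x,\quad T=\epsilon t,\quad \Omega=2\omega_0/\epsilon,\quad \tau=\Omega T .
$$
Up to constant phases, we use the normal modes of [5]:
$$
u=\epsilon^{1/2}e^{iT}\big(e^{i(\theta-\tau)/2}p+ie^{-i(\theta-\tau)/2}q\big),\qquad
v=\epsilon^{1/2}e^{iT}\big(ie^{i(\theta+\tau)/2}q-e^{-i(\theta+\tau)/2}p\big).
$$
With no approximation, $\psi=(p,q)$ satisfies
$$
i\psi_T+\psi_{XX}-\psi+N(\psi,\tau)=0, \tag{2.2}
$$
where
$$
N=\begin{pmatrix}2(|p|^2+2|q|^2)p+4\gamma e^{-i\tau}p^2\bar q-2e^{2i\tau}q^2\bar p\\[2pt] 2(|q|^2+2|p|^2)q+4\gamma e^{i\tau}q^2\bar p-2e^{-2i\tau}p^2\bar q\end{pmatrix}.
$$
The small parameter is $h=1/\Omega$.

Equation (2.2) is invariant under translations, under $\psi\to e^{i\alpha}\psi$, and under $p\to e^{i\alpha}p$ combined with a shift of $\tau$ by $\alpha$. It is also reversible: $\bar\psi(-T)$ is a solution whenever $\psi(T)$ is. This is the $\mathcal{PT}$ symmetry.

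Dropping the oscillating terms leaves a vector Schrödinger equation with the soliton
$$
\Psi^0=(s,s)/\sqrt3,\qquad s=\operatorname{sech}X .
$$
This is the leading order of the breather whose stability was examined in [5]. Its linearisation involves
$$
L_0=-\partial^2+1-2s^2,\quad L_1=-\partial^2+1-6s^2,\quad L_+=-\partial^2+1-\tfrac23s^2 ,
$$
where $\partial=\partial_X$. Here $L_0\ge0$ has kernel $s$, $L_1$ has the odd kernel $s'$, and $L_+>0$.

We write $G_\kappa$ for convolution with $e^{-\kappa|X|}/(2\kappa)$, the Green's function of $\kappa^2-\partial^2$. Constants $C,c>0$ are independent of $\Omega$ and $\gamma$, and $\Omega$ is always taken sufficiently large.

## III. Amplitude equations at the third order

In this section the term $-\psi$ is removed from (2.2) by a factor $e^{iT}$.

By amplitude equations we mean an autonomous formal series $\psi_T=F_0+hF_1+h^2F_2+\dots$, obtained from (2.2) by a near-identity change of variables periodic in $\tau$. All coefficients are *local*, that is, polynomial in the fields, their conjugates and their $X$-derivatives.

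Any two such systems are related by a $\tau$-independent change. Indeed, the $\tau$-derivative of each order of the conjugating map is determined by the lower orders. By induction it is independent of $\tau$, and periodicity makes it zero. The existence of a conserved functional therefore does not depend on how the expansion is organised.

Equation (2.2) can be written as
$$
p_T=ip\,(A+4\gamma e^{-i\tau}p\bar q),\qquad \bar q_T=-i\bar q\,(B+4\gamma e^{-i\tau}p\bar q),
$$
where
$$
A=\frac{p_{XX}}p+2|p|^2+4|q|^2-\frac{2e^{2i\tau}(\bar pq)^2}{|p|^2},\qquad
B=\frac{\bar q_{XX}}{\bar q}+2|q|^2+4|p|^2-\frac{2e^{2i\tau}(\bar pq)^2}{|q|^2}.
$$
Put $\mu=4\gamma h$, $\zeta=\mu e^{-i\tau}p\bar q$, and
$$
\tilde p=pe^{\zeta},\qquad \tilde q=qe^{-\bar\zeta}.
$$
This change preserves $p\bar q$, and $\zeta_T=-i\Omega\zeta+i\zeta(A-B)$. Hence
$$
\tilde p_T=i\tilde p\,[A+\zeta(A-B)]. \tag{3.1}
$$
The equation for $\tilde q$ follows from $p\leftrightarrow q$, $\tau\to-\tau$, $h\to-h$.

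Every power of $\gamma$ in (3.1) is accompanied by $he^{\pm i\tau}$. At order $h^0$ we thus have the system with $\gamma=0$. It is Hamiltonian and contains only even harmonics of $\tau$, so it is averaged by canonical transformations with even harmonics.

The term of order $h$ has only odd harmonics. Neither these canonical transformations nor its own subsequent removal produces a mean from it at order $h^2$. The whole dependence on $\gamma$ at that order is therefore the mean of the $\mu^2$ term of (3.1).

To compute this mean, let $I=|\tilde p|^2$, $J=|\tilde q|^2$ and $\xi=\zeta+\bar\zeta$. Then
$$
|p|^2=Ie^{-\xi},\quad |q|^2=Je^{\xi},\quad e^{2i\tau}(\bar pq)^2=\bar\zeta^2/\mu^2,\quad |\zeta|^2=\mu^2IJ .
$$
The dispersive terms involve $\zeta$ but not $\bar\zeta$, so their $\mu$-dependent parts have zero mean. To the required order,
$$
\langle e^{\pm\xi}\rangle=1+|\zeta|^2,\quad \langle\zeta e^{\pm\xi}\rangle=\pm|\zeta|^2,\quad \langle\bar\zeta^2e^{\pm\xi}\rangle=\tfrac12|\zeta|^4,\quad \langle\zeta\bar\zeta^2e^{\pm\xi}\rangle=\pm|\zeta|^4 .
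$$
The $\mu^2$ part of $\langle A\rangle$ is then $\mu^2IJ(2I+4J-J)$. In $\langle\zeta(A-B)\rangle$, two contributions $\pm2\mu^2IJ(I+J)$ cancel.

Dropping the tildes, we obtain, to within $O(h^3)$,
$$
ip_T=\frac{\delta H}{\delta\bar p}-h^2\nu_1p,\qquad iq_T=\frac{\delta H}{\delta\bar q}-h^2\nu_2q, \tag{3.2}
$$
$$
\nu_1=16\gamma^2IJ(2I+3J),\qquad \nu_2=16\gamma^2IJ(2J+3I).
$$
Here $H=H_0+hH_1+h^2H_2$ is the averaged Hamiltonian for $\gamma=0$. Its first two terms are those of [5]:
$$
H_0=\int(|p_X|^2+|q_X|^2-I^2-J^2-4IJ)\,dX,\qquad H_1=2\int IJ(I-J)\,dX .
$$
The form of $H_2$ will not be needed.

The new terms are not a gradient, since
$$
\partial_J\nu_1-\partial_I\nu_2=32\gamma^2(I^2-J^2). \tag{3.3}
$$
Accordingly, the momentum $\Pi=\int\operatorname{Im}(\bar pp_X+\bar qq_X)\,dX$ obeys
$$
\frac{d\Pi}{dT}=\frac{32}{3}\gamma^2h^2\int(J^3I_X+I^3J_X)\,dX .
$$
This alone does not refute the conjecture, because another choice of amplitudes might restore the conservation laws. Appendix A excludes that possibility and proves the following.

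**Theorem 1.** *Let $0<\gamma<1$. No local functional $\mathcal C_0+h\mathcal C_1+h^2\mathcal C_2$ with $\mathcal C_0=H_0$ or $\mathcal C_0=\Pi$ is conserved by the amplitude equations to within $O(h^3)$. In particular, no choice of amplitudes or Poisson bracket makes the third-order equations Hamiltonian with a local Hamiltonian that begins with $H_0$.*

## IV. Breather solutions

A breather is a solution $\sum_n\psi_n(X)e^{in\tau}$ of (2.2). Its harmonics satisfy
$$
(1+n\Omega-\partial^2)\psi_n=N_n(\psi). \tag{4.1}
$$
The expansion of [5] is the formal solution of this system. The harmonics with $n<0$ resonate with radiation of wavenumber $k_n=\sqrt{|n|\Omega-1}$. We remove the resonances by subtracting a localised corrector, a device borrowed from the theory of solitary waves with exponentially small ripples [13].

Fix $0<\beta<\beta'<\pi/2$; from now on constants may depend on these numbers. Put
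$$
\rho=e^{-\beta\sqrt\Omega}.
$$
Let $E$ be the space of even functions that are real on the real axis, holomorphic in $|\operatorname{Im}X|<\beta'$ and continuous up to the boundary, with the norm $\sup e^{3|\operatorname{Re}X|/4}|f|$. We take $\psi_n\in E^2$ and use the norm $\sum(1+|n|)\|\psi_n\|$. Complex conjugation acts as $\psi_n\to\psi_{-n}$, and $N$ is a bounded cubic map in this norm.

For $n>0$, the operator in (4.1) has the inverse $\mathcal G_n=G_{\sqrt{1+n\Omega}}$, of norm $O(\Omega^{-1})$.

For $n<0$, define
$$
\mathcal E_nf=c_n(f)\,e^{-X^2}\cos k_nX,\qquad c_n(f)=\frac{\int f\cos k_nX\,dX}{\int e^{-X^2}\cos^2k_nX\,dX}.
$$
A shift of the contour gives $|c_n(f)|\le Ce^{-\beta'k_n}\|f\|$. Thus $\mathcal E_n$ is bounded on $E$, uniformly in $n$ and $\Omega$.

The function $\tilde f=f-\mathcal E_nf$ is orthogonal to $e^{\pm ik_nX}$. Both choices of sign in
$$
\mathcal G_nf(X)=-\frac1{k_n}\int_0^\infty\sin(k_nX')\,\tilde f(X\pm X')\,dX'
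$$
therefore give the same function. Using one sign on each half of the strip, we find $\mathcal G_nf\in E$ and $\|\mathcal G_n\|\le C/k_n$. Moreover, $(1+n\Omega-\partial^2)\mathcal G_nf=\tilde f$.

Write $\psi=\Psi^0+\varphi_0+\varphi$, where $\varphi$ collects the harmonics $n\ne0$. For $\|\varphi_0\|\le1$, the equations $\varphi_n=\mathcal G_nN_n(\psi)$ define a contraction. Its fixed point has norm $O(\Omega^{-1/2})$ and Lipschitz constant $O(\Omega^{-1/2})$ with respect to $\varphi_0$.

The equation for $n=0$ becomes
$$
\mathcal L\varphi_0=O(\|\varphi_0\|^2+\|\varphi\|),
$$
where $\mathcal L$ acts as $L_1$ on the sum of the two components and as $L_+$ on their difference. On $E$, the operator $G_1s^2$ is compact, since it gains both decay and a derivative. Neither $L_1$ nor $L_+$ has an even null vector, so the Fredholm alternative gives a bounded $\mathcal L^{-1}$. A second contraction now determines $\varphi_0=O(\Omega^{-1/2})$.

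We have constructed a localised, $\tau$-periodic function
$$
\Psi(X,\tau)=\Psi^0+O(\Omega^{-1/2})
$$
with real, even harmonics. It satisfies (2.2) up to the residual $\mathcal R=\sum_{n<0}e^{in\tau}\mathcal E_nN_n(\Psi)$. On the real axis,
$$
|\mathcal R|+|\mathcal R_X|+|\mathcal R_\tau|\le C\rho\,e^{-|X|}. \tag{4.2}
$$
This function $\Psi$ is the breather studied below.

## V. Stability

In terms of $W=(W_+,W_-)=(w,\bar w)\in\mathbb C^4$, the linearisation of (2.2) about $\Psi$ is
$$
iW_T=[\mathcal A_f+V(X,\Omega T)]W,\qquad \mathcal A_f=\sigma_3(1-\partial^2). \tag{5.1}
$$
The Pauli matrices act on the halves $W_\pm$. The harmonics $V_n$ are real, even and holomorphic in the strip, and
$$
\sum_n\sup e^{3|\operatorname{Re}X|/2}|V_n|\le C,\qquad \sigma_1V(X,-\tau)\sigma_1=-V(X,\tau).
$$
In the same norm $V_0=V^0+O(\Omega^{-1/2})$, where $\mathcal A=\mathcal A_f+V^0$ is the linearisation about the vector soliton.

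Following Howland [14], we consider the Floquet operator $K=K_f+V$ on square-summable sequences in $L^2$:
$$
(K_fW)_n=(\mathcal A_f+n\Omega)W_n,\qquad (VW)_n=\sum_mV_{n-m}W_m .
$$
The operator $K_f$ is self-adjoint. The operator $K$ is real and anticommutes with
$$
(\mathcal SW)_n(X)=\sigma_1W_{-n}(-X).
$$

Let $\eta=\operatorname{Im}\lambda$ and $\eta_0=C_0\rho^{1/2}$, where $C_0$ is a large constant. Our aim is to show that $R=(K-\lambda)^{-1}$ exists for $\eta\ge\eta_0$ and $|\operatorname{Re}\lambda|\le\Omega/2$, and that
$$
\|R(\lambda)\|_{L^2\to L^2}\le\frac{C(1+b(\lambda))}{\eta},\qquad \int b\;d\operatorname{Re}\lambda\le C, \tag{5.2}
$$
for some function $b\ge0$.

Let $Z$ and $Y$ be the mutually dual spaces defined by $f\cosh(X/2)\in L^2$ and $f/\cosh(X/2)\in L^2$, respectively. Define $Z^\beta$ and $Y^\beta$ in the same way, with $L^2$ replaced by the Hardy space of the strip $|\operatorname{Im}X|<\beta$. The same letters denote square-summable sequences of such functions.

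The potential maps $Y\to Z$ and $Y^\beta\to Z^\beta$. For $\operatorname{Re}\kappa\ge-\frac14$, the operator $G_\kappa:Z\to Y$ has Hilbert–Schmidt norm at most $C/|\kappa|$. It acts on each horizontal line separately, so it is also compact from $Z^\beta$ to $Y^\beta$, with norm at most $C/|\kappa|$.

Appendix B establishes the following properties of $r=(\mathcal A-\lambda)^{-1}$.

(i) In the upper half-plane, outside any fixed discs around $0$ and $\pm1$, the map $r:Z\to Y$ is uniformly bounded.

(ii) Near $\lambda=0$ and near $\lambda=1$,
$$
r=\Phi\Delta^{-1}\Lambda+r_0 .
$$
The finitely many columns of $\Phi$ are real and belong to $Y^\beta$. The rows of $\Lambda$ are real combinations of the columns of $\sigma_3\Phi$, acting by integration. The remainder $r_0$ is holomorphic, both from $Z$ to $Y$ and from $Z^\beta$ to $Y^\beta$, and is real for real argument.

(iii) Near $\lambda=1$, the argument is $\kappa=\sqrt{1-\lambda}$, $\Phi$ has one column, and $\Delta=\kappa$.

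(iv) Near $\lambda=0$, $\Phi\Lambda$ is the spectral projection on the six-dimensional generalised kernel. In $3\times3$ blocks,
$$
\Delta=\begin{pmatrix}-\lambda&1\\0&-\lambda\end{pmatrix},\qquad \mathcal S\Phi=\Phi\Sigma,\quad \Lambda\mathcal S=\Sigma\Lambda,\quad \Sigma=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
$$

### A. Elimination of the fast harmonics

Let $P$ project on $n=0$, and let $Q=1-P$. On the $n$th harmonic, $R_f=(K_f-\lambda)^{-1}$ equals $\operatorname{diag}(G_{\kappa_+},-G_{\kappa_-})$, with $\kappa_\pm^2=1\pm(n\Omega-\lambda)$.

For $n\neq0$ we have $|\kappa_\pm|^2\ge\Omega/2-1$. Hence
$$
R_Q=(1+R_fQV)^{-1}R_fQ:\ Z\to Y,\qquad M=V_0-V^0-PVR_QVP:\ Y\to Z
$$
both have norm $O(\Omega^{-1/2})$, on the line and in the strip. Block elimination shows that $R$ exists whenever $1+rM$ is invertible on $Y$, and that
$$
R=R_Q+(1-R_QV)P\,(1+rM)^{-1}r\,P(1-VR_Q). \tag{5.3}
$$

Weighted bounds on $R$ can be converted into $L^2$ bounds. Suppose that $\|R\|_{Z\to Y}\le a$ with $a\ge1$. For $W=RF$, the self-adjointness of $K_f$ gives
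$$
\eta\|W\|^2\le|\langle F,W\rangle|+C\|W\|_Y^2 ,
$$
and the same holds for $R^*$. Taking $F\in Z$ and using duality yields the first bound below. Taking $F\in L^2$ then yields the second:
$$
\|R\|_{Z\to L^2}+\|R\|_{L^2\to Y}\le Ca\,\eta^{-1/2},\qquad \|R\|_{L^2\to L^2}\le Ca/\eta . \tag{5.4}
$$
By (i), (5.3) and (5.4), the estimate (5.2) holds with $b=0$ outside small fixed discs around $0$ and $\pm1$.

For $|\lambda|<2$, the operator $R_fQ$ has two holomorphic continuations, one from each half-plane. We mark them, and the quantities built from them, by $+$ (upper) and $-$ (lower). The symmetries of $K$ give
$$
\overline{M^+(\bar\lambda)}=M^-(\lambda),\qquad \mathcal SM^+(-\lambda)\mathcal S=-M^-(\lambda). \tag{5.5}
$$

The difference $(R_f^+-R_f^-)Q$ consists of the kernels $\pm ik^{-1}\cos k(X-X')$, where $\operatorname{Re}k\ge\sqrt\Omega-1$ and $|\operatorname{Im}k|\le\frac14$. The Fourier transform of a function in $Z^\beta$ is $O(\rho)$ at such $k$. Since
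$$
R_Q^+-R_Q^-=(1+R_f^+QV)^{-1}(R_f^+-R_f^-)Q\,(1+VR_f^-Q)^{-1},
$$
we obtain $\|M^+-M^-\|_{Y^\beta\to Z}\le C\rho$.

Near $0$ and $1$, substituting (ii) gives
$$
(1+rM^+)^{-1}r=(1+r_0M^+)^{-1}r_0+(1+r_0M^+)^{-1}\Phi\,(\Delta+m^+)^{-1}\Lambda(1+M^+r_0)^{-1}, \tag{5.6}
$$
provided that $\Delta+m^+$ is invertible. Here
$$
m^\pm=\Lambda M^\pm(1+r_0M^\pm)^{-1}\Phi=O(\Omega^{-1/2})
$$
are holomorphic in a fixed disc. Because $(1+r_0M^-)^{-1}\Phi$ is bounded in $Y^\beta$,
$$
m^+-m^-=\Lambda(1+M^+r_0)^{-1}(M^+-M^-)(1+r_0M^-)^{-1}\Phi=O(\rho).
$$
Thus $m^+$ differs by $O(\rho)$ from $m=\frac12(m^++m^-)$. The mean $m$ inherits the symmetries (5.5) exactly.

### B. The edge of the continuous spectrum

Near $\lambda=1$, the scalar function $m(\kappa)$ is real for real $\kappa$, by (5.5). Cauchy's estimate gives $|m'|\le\frac12$ in a smaller disc. Hence $\kappa+m(\kappa)$ has a real zero $\kappa_*=O(\Omega^{-1/2})$, and
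$$
|\kappa+m(\kappa)|\ge\tfrac12|\kappa-\kappa_*| .
$$
Now $|\kappa-\kappa_*|\ge|\operatorname{Im}\kappa|\ge\eta\gg\rho$, so $|\kappa+m^+|\ge\frac14|\kappa-\kappa_*|$. Equations (5.3), (5.4) and (5.6) give the first part of (5.2) with $b=|\kappa-\kappa_*|^{-1}$.

Put $\lambda_*=1-\kappa_*^2$. Then $|\lambda-\lambda_*|=|\kappa-\kappa_*|\,|\kappa+\kappa_*|$, and so
$$
b\le|\lambda-\lambda_*|^{-1/2}+2|\kappa_*|\,|\lambda-\lambda_*|^{-1}.
$$
The integral of $b$ is at most $C(1+|\kappa_*|\ln\eta^{-1})$. This is bounded, because $\ln\eta^{-1}\le\beta\sqrt\Omega/2$.

The point $\lambda=-1$ is covered by the symmetry $\lambda\to-\bar\lambda$.

### C. The neighbourhood of the origin

Here (5.5) and (iv) imply $\Sigma m(-\lambda)\Sigma=-m(\lambda)$. The blocks $m_{11},m_{22}$ are therefore odd in $\lambda$, while $m_{12},m_{21}$ are even.

We first show that $m_{21}(0)=O(\rho)$. The three continuous symmetries of (2.2) generate the variations
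$$
w=\Psi_X,\qquad w=i\Psi,\qquad w=(ip,0)-\Psi_\tau ,
$$
where $p$ is the first component of $\Psi$. Let $\Xi\in Z$ be the sequence of harmonics of $(w,\bar w)$ for any one of these. Then $\mathcal S\Xi=-\Xi$, and (4.2) gives $K\Xi=O(\rho)$ in $Z$.

Each harmonic of $\Xi$ decays exponentially, so $R_f^+(0)QK_f\Xi=Q\Xi$. Eliminating the fast harmonics, we obtain
$$
(\mathcal A+M^+(0))\,\Xi_0=O(\rho).
$$
Put $\mathbf c=\Lambda\Xi_0$. Applying $r_0(0)$ to this equation gives $\Xi_0=(1+r_0M^+)^{-1}\Phi\mathbf c+O(\rho)$. Applying $\Lambda$ then gives
$$
(\Delta(0)+m^+(0))\,\mathbf c=O(\rho).
$$
Since $\Xi_0$ is odd under $\mathcal S$, we have $\mathbf c=(\mathbf c_1,0)$. The three functions $\Xi_0$ lie within $O(\Omega^{-1/2})$ of a fixed basis of $\ker\mathcal A$. The three vectors $\mathbf c_1$ thus form a uniformly nondegenerate basis of $\mathbb C^3$, and the lower block of the last equation proves the claim.

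Cauchy's estimates now give
$$
m^+_{11},\,m^+_{22}=O(\Omega^{-1/2}|\lambda|+\rho),\qquad m^+_{21}=O(\Omega^{-1/2}|\lambda|^2+\rho).
$$
For $|\lambda|\ge\eta_0$ it follows that
$$
\begin{pmatrix}1&0\\0&\lambda^{-1}\end{pmatrix}(\Delta+m^+)\begin{pmatrix}\lambda^{-1}&0\\0&1\end{pmatrix}=\begin{pmatrix}-1&1\\0&-1\end{pmatrix}+O(\Omega^{-1/2}+C_0^{-2}).
$$
Hence $\|(\Delta+m^+)^{-1}\|\le C|\lambda|^{-2}$.

By (5.3) and (5.6),
$$
R=\tilde R+\Theta(\Delta+m^+)^{-1}\tilde\Theta^{\,t},
$$
where $\tilde R:Z\to Y$ is bounded and $\Theta=(1-R_QV)P(1+r_0M^+)^{-1}\Phi$ is bounded in $Y^\beta$. The superscript $t$ denotes transposition. The columns of $\tilde\Theta$ are given by the same formula with transposed operators and with $\Lambda^t$ in place of $\Phi$. They too are bounded in $Y^\beta$, since $R_f^t=R_f$, $r_0^t=\sigma_3r_0\sigma_3$, and $V^t$ obeys the same bounds as $V$.

We insert this decomposition in
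$$
R=R_f-R_fVR_f+R_fVRVR_f .
$$
Near the origin, (5.4) applies to $R_f$ with bounded $a$. All terms except the finite-rank one are therefore $O(1/\eta)$ on $L^2$.

For the finite-rank term, let $F\in Z^\beta$. The symbol $\pm(1+k^2)+n\Omega-\lambda$ is bounded away from zero for $|k|\le\sqrt\Omega/2$, and its modulus is at least $\eta$ elsewhere. The part of $F$ with $|k|>\sqrt\Omega/2$ has $L^2$ norm at most $C\rho^{1/2}\|F\|_{Z^\beta}$. Consequently
$$
\|R_fF\|_{L^2}\le C(1+\rho^{1/2}/\eta)\|F\|_{Z^\beta}\le C\|F\|_{Z^\beta}.
$$
Taking $F=V\Theta$ and $F=V^t\tilde\Theta$ shows that the finite-rank term is $O(|\lambda|^{-2})$. We may thus take $b=\eta/|\lambda|^2$, whose integral is at most $\pi$. This completes the proof of (5.2).

### D. Linear stability over exponentially long times

Let $U(T,T')$ be the propagator of (5.1) on $L^2$. It is uniformly bounded for $|T-T'|\le2$, because $V$ is bounded. Suppose that $T-T'>2$, and let $W$ be a solution.

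Choose a smooth function $\chi$ that rises from $0$ to $1$ on $[T',T'+1]$. Then $\chi W$ solves (5.1) with the source $F=-i\chi'W$. For a test function $g$, put $F_1(T'')=U(T,T'')^*g$ on $[T-1,T]$ and $F_1=0$ elsewhere. Then
$$
\langle W(T),g\rangle=\int\langle\chi W,F_1\rangle\,dT''.
$$

Define $\hat F(\lambda)=\int e^{i\lambda T''}F\,dT''$ and $\mathbf F_n(\lambda)=\hat F(\lambda-n\Omega)$, and likewise $\mathbf F_1$. For large $\eta$, the corresponding transform of $\chi W$ is $R\mathbf F$. Parseval's identity gives
$$
\langle W(T),g\rangle=\frac1{2\pi}\int_{-\Omega/2+i\eta}^{\Omega/2+i\eta}\langle R(\lambda)\mathbf F(\lambda),\mathbf F_1(\bar\lambda)\rangle\,d\lambda . \tag{5.7}
$$
The integrand is holomorphic and $\Omega$-periodic. The contour can therefore be lowered to any $\eta\in[\eta_0,1]$.

With $T_0=2\pi/\Omega$, Poisson's formula reads
$$
\sum_n\mathbf F_n(\lambda)e^{in\Omega T''}=T_0\sum_je^{i\lambda(T''+jT_0)}F(T''+jT_0).
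$$
Together with Parseval's identity, it bounds both the supremum and the $L^2$ norm of $\|\mathbf F\|$ along the contour by $Ce^{-\eta T'}\|W(T')\|$. The corresponding bound for $\mathbf F_1(\bar\lambda)$ is $Ce^{\eta T}\|g\|$.

By (5.2), the integral (5.7) is at most $C\eta^{-1}e^{\eta(T-T')}\|W(T')\|\,\|g\|$. Choosing $\eta=\eta_0+(T-T')^{-1}$ gives the main linear result.

**Theorem 2.** *Fix $0<\beta<\pi/2$ and let $\rho=\exp(-\beta\sqrt{2\omega_0/\epsilon})$. For all sufficiently small $\epsilon/\omega_0$ and all $T\ge T'$,*
$$
\|U(T,T')\|_{L^2\to L^2}\le C\,(1+T-T')\,\exp\big[C\rho^{1/2}(T-T')\big].
$$
*The constants are independent of $\gamma\in[0,1)$.*

The linear factor is already present for the vector soliton. It describes the drift of the two phases and of the position.

### E. Lifetime of the breather

Let $\psi=\Psi+w$ be an exact solution of (2.2). The equation for $w$ is (5.1), supplemented by the residual $\mathcal R$ and by terms quadratic and cubic in $w$.

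We use the standard $L^2$ theory of the cubic Schrödinger equation [15]. If $\|w(j)\|+\rho$ is small, the Strichartz estimates bound $w$ on $[j,j+1]$, in both $L^\infty_TL^2_X$ and $L^4_TL^\infty_X$, by $C(\|w(j)\|+\rho)$. The constant depends only on $\sup|\Psi|$, not on $\Omega$. The quadratic and cubic terms are then $O((\|w(j)\|+\rho)^2)$ in $L^1_TL^2_X$.

Let $\|w(0)\|\le\delta$. For $j\le\rho^{-1/2}$, Duhamel's formula and Theorem 2 give
$$
\|w(j)\|\le C_1w_*(j)+C(1+j)^2\max_{i<j}\|w(i)\|^2,\qquad w_*(j)=(1+j)\delta+(1+j)^2\rho .
$$
By induction, $\|w(j)\|\le2C_1w_*(j)$ as long as $(1+j)^2w_*(j)$ stays below a small constant. The local bound covers the times between integers. We arrive at the following result.

**Theorem 3.** *Under the conditions of Theorem 2, let $\psi$ solve (2.2) with $\|\psi(0)-\Psi(\cdot,0)\|_{L^2}\le\delta$. Then*
$$
\|\psi(T)-\Psi(\cdot,\Omega T)\|_{L^2}\le C\big[(1+T)\delta+(1+T)^2\rho\big]
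$$
*for all $T\ge0$ with $1+T\le c\min(\delta^{-1/3},\rho^{-1/4})$.*

In particular, every solution that starts within $\rho^{3/4}$ of the breather stays within $C\rho^{1/2}$ of it up to
$$
t\sim\epsilon^{-1}\exp\Big(\frac\beta4\sqrt{2\omega_0/\epsilon}\Big).
$$
Since $\beta<\pi/2$ is arbitrary, this is the lifetime announced in the Introduction. Similarly, for fixed $\gamma$ and $n$, a perturbation of relative size $\epsilon^{3n}$ remains small up to $t\sim\epsilon^{-n-1}$.

## VI. Concluding remarks

The results can be listed as follows.

1. The third-order amplitude equations (3.2) have no local conserved energy or momentum when $\gamma\ne0$. The conjecture of [5] is false.
2. The breather exists as a localised periodic solution up to an exponentially small residual.
3. Its linear stability extends from $t\lesssim\epsilon^{-2}$ to exponentially long times, for all square-integrable perturbations of the original equations.
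4. Its lifetime in the nonlinear system is exponentially long.

We close with two remarks.

The first concerns the origin of the stability. A perturbation of the vector soliton can become unstable only near $\lambda=0$ or $\lambda=\pm1$. Reversibility, together with the continuous symmetries, prevents this at both places. It is violated only by the choice of outgoing radiation, and that violation is exponentially small.

The second concerns scope. As in the stability analysis of [5], we have treated the breather whose two components have equal nonlinear frequency shifts. We do not claim that the constant $\pi/8$ is optimal, and we give no upper bound on the lifetime. An exponentially weak instability is not excluded. In Theorem 3, a longer time span requires a smaller initial perturbation.

## Appendix A: No conserved energy or momentum

Here we prove Theorem 1. The method is to test a conservation law on long waves, where it reduces to the classical compatibility condition for hydrodynamic systems [16].

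Suppose that $\mathcal C_0+h\mathcal C_1+h^2\mathcal C_2$ is conserved, meaning that the time derivative of its density is a total $X$-derivative to within $O(h^3)$. After redefining $\mathcal C_1$ and $\mathcal C_2$, we may take $\mathcal C_0$ to be $\Pi$ or the full $H$. Both are conserved by the Hamiltonian part of (3.2).

Give weight 1 to each field and each derivative. System (3.2) is invariant under both phase rotations, and under the scaling in which $h$ has weight $-2$. We may therefore assume that the density of $\mathcal C_j$ is invariant under both rotations and has weight $3+2j$ for the momentum, or $4+2j$ for the energy.

Write $p=\sqrt Ie^{i\phi_1}$, $q=\sqrt Je^{i\phi_2}$, $k=\partial\phi_1$ and $l=\partial\phi_2$. The *symbol* of a density is the polynomial $S(I,J,k,l)$ that remains when all terms containing derivatives of $I,J,k,l$ are deleted. In the symbol, $I,J$ have weight 2 and $k,l$ have weight 1.

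Up to terms with three derivatives, the flow of $H_0$ is
$$
(I,J,k,l)_T+\mathbf f_X=0,\qquad \mathbf f=(2kI,\ 2lJ,\ k^2-2I-4J,\ l^2-2J-4I).
$$
Collect the terms with exactly one derivative in a conservation law of this flow. They show that the form $\alpha[S]=\nabla S\cdot d\mathbf f$ is closed. The six components of $\frac12d\alpha[S]=0$ are
$$
\begin{aligned}
&\text{(a)}\quad IS_{II}+S_{kk}+2S_{kl}=0,\\
&\text{(b)}\quad JS_{JJ}+S_{ll}+2S_{kl}=0,\\
&\text{(c)}\quad JS_{IJ}+(l-k)S_{Il}+S_{kl}+2S_{ll}=0,\\
&\text{(d)}\quad IS_{IJ}+(k-l)S_{Jk}+S_{kl}+2S_{kk}=0,\\
&\text{(e)}\quad JS_{Jk}-IS_{Il}+(l-k)S_{kl}=0,\\
&\text{(f)}\quad (l-k)S_{IJ}-2S_{Ik}-S_{Il}+S_{Jk}+2S_{Jl}=0 .
\end{aligned}
$$
Equation (f) is the coefficient of $dI\wedge dJ$.

The Galilean generator $\Gamma=\partial_k+\partial_l$ commutes with all six operators and lowers the weight by one. We need the following fact.

$(*)$ *A solution of (a)–(e) of weight at least 3 with $\Gamma S=0$ is zero.*

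Indeed, such an $S$ depends only on $I$, $J$ and $z=k-l$. Equation (e) reads $(I\partial_I+J\partial_J+z\partial_z)S_z=0$. Thus $S_z$ is constant, and it vanishes by its weight. Then (a)–(c) make $S$ affine in $I$ and $J$, so $S=0$.

Using $(*)$, we find all solutions of (a)–(f), one weight at a time.

- At weight 2, equations (a)–(c) leave only $c_1I+c_2J$.
- At weight 3, $(*)$ gives $S=c_1kI+c_2lJ$, and (f) forces $c_1=c_2$.
- At weight 4, $S$ is a multiple of the symbol $S_4$ of $H_0$, which satisfies $\Gamma S_4=2(kI+lJ)$.
- At weight 5, consider
$$
S_5=\tfrac13(k^3I+l^3J)-kI^2-lJ^2-2(k+l)IJ .
$$
It satisfies (a)–(e) and $\Gamma S_5=S_4$. By $(*)$, any solution is a multiple of $S_5$. But the left side of (f) on $S_5$ equals $2(J-I)$, so the multiple is zero.

By $(*)$ and induction, there are no nonzero solutions of weight 5 or more.

At order $h$, the functional $\mathcal C_1$ is conserved by the flow of $H_0$. Its symbol has weight 5 or 6, and so it vanishes. The flow of $H_1$ changes $(I,J,k,l)_T$ only by terms with one derivative. Hence $\mathcal C_1$ contributes nothing to the one-derivative terms at order $h^2$.

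Let $S$ be the symbol of $\mathcal C_2$. In the case of the momentum, these terms require $\alpha[S]-I\,d\nu_1-J\,d\nu_2$ to be closed. By (3.3), this means
$$
d\alpha[S]=32\gamma^2(I^2-J^2)\,dI\wedge dJ, \tag{A1}
$$
with $S$ of weight 7.

The right side is annihilated by $\Gamma$. So $\Gamma S$ solves (a)–(f) and has weight 6, whence $\Gamma S=0$. Since $S$ itself satisfies (a)–(e), $(*)$ gives $S=0$. This contradicts (A1) when $\gamma\ne0$.

In the case of the energy, the form $\alpha[S]-2kI\,d\nu_1-2lJ\,d\nu_2$ must be closed, with $S$ of weight 8. Applying $\Gamma$ to this condition shows that $\frac12\Gamma S$ solves (A1), which is impossible. Theorem 1 is proved.

## Appendix B: Spectrum of the vector soliton

The aim of this Appendix is to prove (i)–(iv). The absence of internal modes was found numerically in [17] and proved in [5]. We must also control embedded eigenvalues and the edges of the continuous spectrum.

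Put $f=W_++W_-$ and $g=W_+-W_-$. The problem $\mathcal AW=\lambda W$ splits into two blocks,
$$
L_0g=\lambda f,\qquad Lf=\lambda g,
$$
with $L=L_1$ for the sum of the $p$ and $q$ components, and $L=L_+$ for their difference.

Let $D=\partial+\tanh X=s\,\partial\,s^{-1}$. Then
$$
D^*D=L_0,\qquad DD^*=1-\partial^2,\qquad Ds^2D^*=-s\,\partial^2s .
$$
The use of this factorisation together with a virial identity follows [18,19].

**The sum block.** The identity $D^2L_1L_0=(1-\partial^2)^2D^2$ holds [18,19], as direct expansion confirms. The kernel of $D^2$ is spanned by $s$ and $Xs$, both of which are annihilated by $L_1L_0$.

For $\lambda\ne0$, therefore, $D^2$ maps solutions injectively to solutions of $(1-\partial^2)^2y=\lambda^2y$. So there are no nonzero eigenvalues, and at $\lambda=1$ there is at most one bounded solution up to a factor. It is
$$
\Phi:\qquad W_+=\tanh^2\!X\,(1,1),\qquad W_-=-s^2\,(1,1). \tag{B1}
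$$

**The difference block.** The function $y=Dg$ satisfies the self-adjoint equation
$$
\big[(1-\partial^2)^2-\tfrac43s\,\partial^2s\big]y=\lambda^2y . \tag{B2}
$$
For $\lambda\neq0$, $y=0$ implies $f=g=0$.

At $\lambda=\pm1$, a bounded solution has exponentially decaying derivatives. Multiplying (B2) by $\bar y$ and integrating gives
$$
\|y''\|^2+2\|y'\|^2+\tfrac43\|(sy)'\|^2=0,
$$
so $y=0$.

At any other nonzero $\lambda$, an eigenfunction decays exponentially, and $y$ can be taken real. The quadratic form of (B2) is stationary under dilations of $y$ that preserve its norm. This gives
$$
4\|y''\|^2+4\|y'\|^2+\tfrac83\int s^2(1+X\tanh X)\,y'^2\,dX+\tfrac43\int X(ss'')'y^2\,dX=0 . \tag{B3}
$$
Let $\phi=s\,(1+2X\tanh X-X\coth X)$. One checks that $X(ss'')'=s'^2-(s'\phi)'$. Since $1\le X\coth X\le1+X\tanh X$ and $\cosh X\ge\sqrt2|X|$, we also have $0\le\phi\le2|X|s\le\sqrt2$. Hence
$$
\int X(ss'')'y^2\,dX=\int\big[(s'y+\phi y')^2-\phi^2y'^2\big]dX\ge-2\|y'\|^2 .
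$$
The left side of (B3) is then at least $\frac43\|y'\|^2$, so again $y=0$.

**Proof of (i).** On the zeroth harmonic, $r=(1+R_fV^0)^{-1}R_f$. The compact operator $R_fV^0$ is continuous up to the real axis except at $\pm1$, and is $O(|\lambda|^{-1/2})$ at infinity. It therefore suffices to exclude null vectors of $1+R_fV^0$.

For nonreal $\lambda$, or for $-1<\lambda<1$, a null vector is an eigenfunction. For real $|\lambda|>1$, it is a purely outgoing solution. The matrix $\sigma_3V^0$ is real and symmetric, so the flux $\operatorname{Im}(\bar W\cdot W')$ is independent of $X$. Outgoing waves carry fluxes of opposite signs at $\pm\infty$, so their amplitudes vanish, and $W$ is again an eigenfunction. All nonzero eigenvalues have been excluded above.

**Proof of (ii)–(iv).** The meromorphic Fredholm theorem [20, Appendix C] states that a meromorphic family of Fredholm operators with finite-rank principal parts, invertible at one point of a connected domain, has a meromorphic inverse.

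We apply it to $1+R_fV^0$ on both $Y$ and $Y^\beta$. It shows that $r$ is meromorphic in $\lambda$ near $0$, and in $\kappa$ near $\lambda=1$. The Laurent coefficients in the two spaces agree by restriction, and they are real.

At $\lambda=0$ there are three Jordan chains. In the variables $(f,g)$, the eigenvectors and their generalised eigenvectors are
$$
(0,s),\ \big(-\tfrac12(Xs)',0\big);\qquad (s',0),\ \big(0,-\tfrac12Xs\big);\qquad (0,s),\ (L_+^{-1}s,0).
$$
The first two chains belong to the sum block and the third to the difference block. None can be prolonged, because $\int s(Xs)'$, $\int Xss'$ and $\int sL_+^{-1}s$ are nonzero.

The eigenvectors are odd under $\mathcal S$, and the generalised eigenvectors are even. Together with $\mathcal A^t=\sigma_3\mathcal A\sigma_3$, this gives (ii) and (iv) at the origin.

At $\lambda=1$, let $j\ge1$ be the least integer for which $\kappa^jr$ is holomorphic. For $F\in Z$, put
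$$
W=\kappa^jrF=R_f\mathsf g,\qquad \mathsf g=\kappa^jF-V^0W .
$$
The kernel of $G_\kappa$ is $\frac1{2\kappa}-\frac12|X-X'|+O(\kappa)$. Regularity of $W$ thus forces $\int\mathsf g_+=2\kappa\mathbf a+O(\kappa^2)$ for some vector $\mathbf a$.

It follows that $W|_{\kappa=0}$ is a bounded solution at $\lambda=1$, and that $\mathbf a$ is the mean of the limits of $W_+$ at $\pm\infty$. Hence $W|_{\kappa=0}=c_F\Phi$, with $\Phi$ as in (B1), and $\mathbf a=c_F(1,1)$.

For small $\kappa>0$ we have $\int W_+=\kappa^{-2}\int\mathsf g_+$. Pair the equation $(\mathcal A-1+\kappa^2)W=\kappa^jF$ with $\sigma_3\Phi$, which is annihilated by $\mathcal A^t-1$. The result is
$$
4c_F\,\kappa+O(\kappa^2)=\kappa^j\int\sigma_3\Phi\cdot F\,dX .
$$
If $j\ge2$, then $c_F=0$ for every $F$, contrary to the choice of $j$. So $j=1$, and the residue is $\Phi\Lambda$ with $\Lambda F=\frac14\int\sigma_3\Phi\cdot F\,dX$. This proves (ii) and (iii) at the edge.
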